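\documentclass[11pt]{article}

\title{A short proof of the Arnold chord conjecture\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\op}{\operatorname}
\newcommand{\cl}{\op{cl}}
\newcommand{\cs}{\op{cs}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hutchings and Taubes that Reeb
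chords exist for all Legendrian knots and all contact forms on closed
three-manifolds.  We replace a neighborhood of the knot by the twisted
interval bundle over the Klein bottle.  Taubes's proof of the
Weinstein conjecture then yields Reeb orbits whose total homology
class forces one of them to enter and leave the new piece.  Shrinking
this piece produces the chord.  The argument uses neither embedded
contact homology nor the surgery exact triangle, and it applies
directly to degenerate contact forms.
\end{abstract}

\section{Introduction}

\subsection{The chord conjecture}

Throughout, $Y$ is a closed connected $3$-manifold and $\lambda$ is a
{\em contact form\/} on it, so that $\lambda\wedge d\lambda$ is a
volume form, which orients $Y$.  We write $\xi=\op{Ker}(\lambda)$ for
the contact structure, and $R$ for the {\em Reeb vector field\/},
which spans the kernel of $d\lambda$ and has $\lambda(R)=1$.  A knot
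$\K\subset Y$ is {\em Legendrian\/} if it is tangent to $\xi$.  An
integral curve $[0,T]\to Y$ of $R$, with $T>0$ and with both endpoints
on $\K$, is called a {\em Reeb chord\/} of $\K$.  Our purpose is to
give a new proof of the following.

\begin{theorem}[Hutchings--Taubes \cite{cc1,cc2}]
\label{thm:cc}
For any contact form on a closed $3$-manifold, each Legendrian knot
admits a Reeb chord.
\end{theorem}

The question goes back to Arnold \cite{arnold}.  Mohnke \cite{mohnke}
answered it for boundaries of subcritical Stein manifolds.  Further
classes of contact manifolds are treated in \cite{zhou,bc,gz,shelukhin},
and the preprint \cite{oh} announces an approach in all dimensions.
None of these results is used below.

The proof in \cite{cc1,cc2} rests on embedded contact homology (ECH),
its isomorphism with Seiberg-Witten Floer cohomology, the construction
of cobordism maps on filtered ECH together with their relation to
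holomorphic curves, and the surgery exact triangle.  The proof given
here needs none of these.  It takes as known the construction and
invariance of Seiberg-Witten Floer homology \cite{km}, and two results
from Taubes's paper on the Weinstein conjecture \cite{taubes}.  These
inputs are stated in \S\ref{sec:floer} and \S\ref{sec:taubes}.

\subsection{Reeb orbits of bounded action}

An {\em orbit set\/} is a finite formal sum $\Theta=\sum_im_i\gamma_i$
of embedded closed orbits of $R$ with positive integer coefficients.
It has a homology class $[\Theta]\in H_1(Y)$ and an {\em action\/}
$\A(\Theta)=\sum_im_i\int_{\gamma_i}\lambda$.  Taubes \cite{taubes}
showed that a class $\Gamma$ is represented by an orbit set whenever
$c_1(\xi)+2\op{PD}(\Gamma)$ is torsion.  We need to know that the
action stays bounded when the contact form is made smaller.

\begin{theorem}
\label{thm:bound}
Let $\Gamma\in H_1(Y)$ be a nonzero class such that
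$c_1(\xi)+2\op{PD}(\Gamma)$ is torsion.  There is a constant
$L=L(Y,\lambda,\Gamma)$ such that for every smooth $f:Y\to(0,1]$, the
contact form $f\lambda$ has an orbit set in the class $\Gamma$ with
action at most $L$.
\end{theorem}

This statement is not new.  It follows from the monotonicity and
spectrality of the ECH spectral invariants \cite{qech,ch}.  That
derivation passes through the cobordism maps of \cite{cc2}, so we give
a direct proof instead.  Its main step, Lemma~\ref{lem:shrink}, is an
integration by parts on $Y$.

\subsection{A surgery with a parity}

Attaching a thin Weinstein handle \cite{weinstein} along a Legendrian
knot turns Reeb chords into closed Reeb orbits.  This principle comes
from work of Cieliebak \cite{cieliebak} and
Bourgeois--Ekholm--Eliashberg \cite{bee}, and it is the starting point
of \cite{cc1}.  The difficulty is to show that some closed orbit
really crosses the handle.  Singular homology is of no help there,
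since after a Dehn surgery $H_1$ is generated by loops in the knot
complement.

The new idea here is to change the surgery so that singular homology
does the job.  In place of a solid torus, we glue in the twisted
interval bundle $M$ over the Klein bottle.  The resulting manifold has
a double cover which is trivial outside $M$.  Call a loop {\em odd\/}
if it does not lift to a loop in this cover.  An odd loop must enter
$M$.  We arrange that no odd Reeb orbit is contained in $M$, and we
find an odd class $\Gamma$ to which Theorem~\ref{thm:bound} applies.
Some Reeb orbit therefore enters and leaves $M$.  Making the surgery
thinner decreases the contact form, so the action of this orbit stays
bounded, and an arc of it converges to a chord.  The shrinking family
of handles and this last limit are borrowed from \cite[\S3]{cc1}.

\paragraph{Contents of the rest of the paper.}
The surgery is constructed in \S\ref{sec:surgery}, and
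Theorem~\ref{thm:cc} is deduced from Theorem~\ref{thm:bound} in
\S\ref{sec:cc}.  These two sections are elementary.  All of the gauge
theory is in \S\ref{sec:bound}, which proves Theorem~\ref{thm:bound}
and makes no reference to the knot.

\section{The surgery}
\label{sec:surgery}

Let $\K$ be a Legendrian knot in $(Y,\lambda)$.  We first recall the
standard coordinates near it.  Take a thin annulus which contains $\K$
and is transverse to $R$.  Since $d\lambda$ is an area form on this
annulus, there are coordinates $x\in\R/\Z$ and $p$ in which
$\K=\{p=0\}$ and $d\lambda=dp\wedge dx$.  On the annulus,
$\lambda-p\,dx$ is the differential of a function vanishing on $\K$.
Adding this function to the Reeb flow time from the annulus gives a
third coordinate $u$ with
\[
\lambda=du+p\,dx,\qquad \K=\{p=u=0\}.
\]
Multiplying $\lambda$, $p$ and $u$ by a large constant does not affect
the existence of chords.  We may thus assume that the coordinates
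cover the solid torus $N_\epsilon=\{p^2+u^2\le\epsilon^2\}$ for all
$\epsilon\le2$.  Put $Z=Y\setminus\op{int}(N_2)$.

A double cover of a manifold determines a homomorphism from $H_1$ to
$\Z/2$.  A homology class or a loop is {\em odd\/} if its image is
nonzero.

\begin{proposition}
\label{prop:surgery}
For each $\epsilon\in(0,1]$ there exist a closed connected contact
$3$-manifold $(Y_\epsilon,\lambda_\epsilon)$ containing
$(Y\setminus\op{int}(N_\epsilon),\lambda)$, and a double cover of
$Y_\epsilon$ which is trivial over this subset, such that:
\begin{description}
\item{(a)} There is a diffeomorphism $\Phi_\epsilon:Y_1\to
  Y_\epsilon$, lifting to the double covers, with
  $\Phi_\epsilon^*\lambda_\epsilon=f_\epsilon\lambda_1$ and
  $0<f_\epsilon\le1$.
\item{(b)} Every odd closed Reeb orbit of $\lambda_\epsilon$ meets $Z$.
\item{(c)} There is an odd class $\Gamma\in H_1(Y_1)$ such that
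  $c_1(\xi_1)+2\op{PD}(\Gamma)$ is torsion, where
  $\xi_1=\op{Ker}(\lambda_1)$.
\end{description}
\end{proposition}

\begin{proof}
The model is a Weinstein handle whose core is an annulus (a round
handle, cf.\ \cite{adachi}), divided by an involution.

{\em Step 1. The construction.\/} On $(\R/\Z)\times\R^3$, with
coordinates $(x,p,u,v)$, let
\[
\Lambda=p\,dx+v\,du+2u\,dv,\qquad
V=p\,\partial_p+2u\,\partial_u-v\,\partial_v.
\]
Then $d\Lambda=dp\wedge dx+du\wedge dv$ is symplectic and
$\imath_Vd\Lambda=\Lambda$.  The involution
$\sigma(x,p,u,v)=(-x,-p,-u,-v)$ preserves $\Lambda$ and $V$.

Fix a smooth function $\varphi:[0,\infty)\to\R$ with $\varphi(0)<0$,
with $\varphi'>0$ on $[0,1)$, and with $\varphi=1$ on $[1,\infty)$.
Define
\[
H_\epsilon=\frac12\left(\varphi\Big(\frac{p^2+u^2}{\epsilon^2}\Big)-v^2\right),
\qquad
\widetilde M_\epsilon=\{H_\epsilon=0,\ p^2+u^2\le4\}.
\]
Writing $\kappa=\epsilon^{-2}\varphi'((p^2+u^2)/\epsilon^2)\ge0$, we have
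\[
dH_\epsilon=\kappa p\,dp+\kappa u\,du-v\,dv,\qquad
dH_\epsilon(V)=\kappa(p^2+2u^2)+v^2.
\]
On $\widetilde M_\epsilon$ we have $(p,u)\neq(0,0)$, and $\kappa>0$
wherever $v=0$.  Thus $dH_\epsilon(V)>0$ there.  So $\widetilde
M_\epsilon$ is a smooth hypersurface on which $\Lambda$ is a contact
form, and $\sigma$ acts on it freely.  It is the product of the
$x$-circle with an annulus $\Sigma$, made of two planar annuli joined
along the circle $\{v=0\}$.  Let $M_\epsilon=\widetilde
M_\epsilon/\sigma$.

Where $p^2+u^2\ge\epsilon^2$, the hypersurface consists of the two
sheets $v=\pm1$, which $\sigma$ exchanges.  On the sheet $v=1$ we have
$\Lambda=du+p\,dx$.  This identifies the corresponding part of
$M_\epsilon$ with $(N_2\setminus\op{int}(N_\epsilon),\lambda)$.  We
set $Y_\epsilon=Z\cup M_\epsilon$, with the contact form
$\lambda_\epsilon$ given by $\lambda$ and $\Lambda$.  The double cover
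is $\widetilde M_\epsilon$ with a copy of $Z$ attached to each of its
two boundary tori.

{\em Step 2. Proof of (a).\/} The function $h=-\partial_\epsilon
H_\epsilon/dH_\epsilon(V)$ on $\widetilde M_\epsilon$ is nonnegative
and $\sigma$-invariant, and it vanishes where $p^2+u^2\ge1$.  The
vector field $\partial_\epsilon+hV$ is tangent to
$\bigcup_\epsilon\{\epsilon\}\times\widetilde M_\epsilon$.  Its flow,
extended by the identity on $Z$, gives diffeomorphisms
$\Phi_\epsilon:Y_1\to Y_\epsilon$ which lift to the double covers.
Since $\Lambda(V)=0$ and $\imath_Vd\Lambda=\Lambda$, Cartan's formula
gives
\[
\partial_\epsilon(\Phi_\epsilon^*\lambda_\epsilon)
=(h\circ\Phi_\epsilon)\,\Phi_\epsilon^*\lambda_\epsilon .
\]
As $h\ge0$ and $\epsilon\le1$, this proves (a).

{\em Step 3. Proof of (b).\/} The Reeb vector field on $\widetilde
M_\epsilon$ is a positive multiple of the Hamiltonian vector field
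\[
X=\kappa p\,\partial_x+v\,\partial_u+\kappa u\,\partial_v,
\]
which satisfies $X(p)=0$ and $X(uv)=v^2+\kappa u^2$.  An odd Reeb
orbit contained in $M_\epsilon$ would lift to a trajectory of $X$ from
a point $y$ to $\sigma(y)$.  Since $\sigma$ reverses the sign of $p$,
we would have $p=0$ along it.  Since $\sigma$ preserves $uv$, we would
also have $v=0$ and $\kappa u^2=0$ along it, hence $u=0$.  But no
point of $\widetilde M_\epsilon$ has $p=u=0$.

{\em Step 4. Proof of (c).\/} Take $\epsilon=1$.  On $\partial Z$,
consider the meridian $\mu=\{x=0\}$ and the longitude
$\ell=\{(p,u)=(2,0)\}$.  A lift of $\mu$ is homologous in $\widetilde
M_1$ to the circle $\{x=v=0\}$.  The involution acts antipodally on
this circle, so the quotient circle $\nu$ is odd.  A lift of $\ell$
represents the class of the $x$-circle in $(\R/\Z)\times\Sigma$, and
$\sigma$ sends this class to its negative.  Therefore
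\begin{equation}
\label{eqn:relations}
\mu=2\nu,\qquad 2\ell=0\qquad\text{in }H_1(Y_1).
\end{equation}

Next, the vector field
\[
W=v\,\partial_p+\kappa p\,\partial_v-\kappa u\,\partial_x
\]
is tangent to $\widetilde M_1$ and $\sigma$-invariant.  In the
Euclidean metric it is orthogonal to $X$ and has the same length as
$X$.  Its projection along $X$ is thus a nowhere vanishing section of
$\xi_1$ over $M_1$, equal to $\partial_p$ near $\partial Z$.  Extend
this to a section $s$ of $\xi_1$ over $Y_1$, transverse to the zero
section.  The zero set of $s$ is an oriented link
$z\subset\op{int}(Z)$ which is Poincar\'e dual to $c_1(\xi_1)$.

We claim that there are $\zeta\in H_1(Z)$ and $n\in\Z$ with
\begin{equation}
\label{eqn:parity}
z+\mu=2\zeta+n\ell\qquad\text{in }H_1(Z).
\end{equation}
To see this, form a closed oriented $3$-manifold $\widehat Y$ by
gluing a solid torus to $Z$ so that $\ell$ bounds a meridian disk $D$.
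The class $w_2(\widehat Y)$ is the primary obstruction to finding two
independent vector fields.  On $Z$ use the pair $(R,s)$, which
contributes $z$.  Along $\ell=\partial D$, the vector $R=\partial_u$
is normal to $D$, while $s=\partial_p$ is radial in $D$.  The pair
makes one full turn about the normal of $D$, which is the nontrivial
element of $\pi_1(SO(3))$.  So the solid torus contributes its core,
which is homologous to $\pm\mu$.  Hence $z+\mu$ is dual to
$w_2(\widehat Y)$ mod $2$.  But $w_2$ vanishes for every closed
oriented $3$-manifold, and $H_1(\widehat Y)=H_1(Z)/\langle\ell\rangle$.
This proves \eqref{eqn:parity}.

Finally let $\Gamma=\nu-\zeta$.  This class is odd, because the cover
is trivial over $Z$.  By \eqref{eqn:relations} and \eqref{eqn:parity},
the class $z+2\Gamma=n\ell$ is torsion in $H_1(Y_1)$.
\end{proof}

\section{The chord conjecture}
\label{sec:cc}

\begin{proof}[Proof of Theorem~\ref{thm:cc}.]
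Let $\Gamma$ be the class in Proposition~\ref{prop:surgery}(c).  It is
nonzero because it is odd.  Let $L$ be the constant that
Theorem~\ref{thm:bound} assigns to $(Y_1,\lambda_1,\Gamma)$.  By
Proposition~\ref{prop:surgery}(a), each $\lambda_\epsilon$ has an
orbit set of action at most $L$ in an odd homology class.  One of its
orbits, say $\gamma_\epsilon$, is odd.

This orbit meets $Z$ by Proposition~\ref{prop:surgery}(b).  It is not
contained in $Y\setminus\op{int}(N_\epsilon)$, where the cover is
trivial.  Follow $\gamma_\epsilon$ in both directions from a point of
$Z$ until it first reaches $\partial N_\epsilon$.  The result is a
Reeb trajectory of $\lambda$ in $Y$, of duration at most $L$, which
meets $Z$ and has both endpoints on $\partial N_\epsilon$.  Along some
sequence $\epsilon\to0$, the initial points and the durations
converge.  The limiting trajectory has both endpoints on $\K$.  It
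meets $Z$, so its duration is positive, and it is a Reeb chord.
\end{proof}

\section{The action bound}
\label{sec:bound}

It remains to prove Theorem~\ref{thm:bound}.  Fix $Y$, $\lambda$,
$\Gamma$ and $f$ as in that theorem.  The notation of
\S\ref{sec:surgery} is no longer in force, and we now write
$\lambda_\tau=f^\tau\lambda$ for $\tau\in[0,1]$.  Norms without a
subscript are $L^2$ norms, and $C$ denotes a constant which may
increase from line to line.

\subsection{The Seiberg-Witten functional}

We use the setup of \cite[\S2]{taubes}.  Fix a $d\lambda$-compatible
complex structure $J$ on $\xi$, a Hermitian line bundle $E$ with
$c_1(E)=\op{PD}(\Gamma)$, and a Hermitian connection $A_0$ on $E$.
These will not depend on $f$.  Let $g_\tau$ be the metric which equals
$\frac12d\lambda_\tau(\cdot,J\cdot)$ on $\xi$ and for which the Reeb
vector field of $\lambda_\tau$ is a unit normal to $\xi$.  Then
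${*}d\lambda_\tau=2\lambda_\tau$.

The bundle ${\mathbb S}=E\oplus(E\otimes\xi)$ is the spinor bundle of
a spin-c structure with torsion first Chern class.  By rescaling
$\xi$, we regard it as a Hermitian bundle independent of $\tau$.  In a
local oriented orthonormal frame $e_1,e_2,e_3$, with $e_3$ the Reeb
vector field, Clifford multiplication $\cl$ is given by $i$ times the
Pauli matrices.  The bundle $\C\oplus\xi$ has a unique spin-c
connection whose Dirac operator kills $(1,0)$.  Twisting by a
Hermitian connection $A$ on $E$ gives a Dirac operator $D_A$ on
${\mathbb S}$.  Thus if $\alpha$ is a section of $E$, with covariant
derivatives $\alpha_1,\alpha_2,\alpha_3$ along the frame, then
\begin{equation}
\label{eqn:dirac}
D_A(\alpha,0)=i(\alpha_3,\ \alpha_1+i\alpha_2).
\end{equation}
Let $\nabla_A$ be the direct sum connection on ${\mathbb S}$
determined by $A$ and a fixed Hermitian connection on $\xi$.  It
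differs from the spin-c connection by a term independent of $A$.  So
the Weitzenb\"ock formula reads
\begin{equation}
\label{eqn:weitz}
D_A^2\Psi=\nabla_A^*\nabla_A\Psi-\cl({*}F_A)\Psi
+O(|\nabla_A\Psi|+|\Psi|),
\end{equation}
uniformly in $A$ and $\tau$.  The imaginary $1$-form
$q(\Psi)=\Psi^\dagger\cl(\cdot)\Psi$ satisfies
\begin{equation}
\label{eqn:q}
|q(\Psi)|=|\Psi|^2,\quad \cl(q(\Psi))\Psi=-|\Psi|^2\Psi,\quad
\Psi^\dagger\cl(\theta)\Psi=-\langle\theta,q(\Psi)\rangle
\end{equation}
for every imaginary $1$-form $\theta$.

For $r\ge1$, define the gauge invariant functionals
\begin{gather*}
\cs(A)=-\int_Y(A-A_0)\wedge d(A-A_0),\qquad
\E(A)=i\int_Y\lambda_\tau\wedge F_A,\\
\fa_{\tau,r}(A,\Psi)=\tfrac12\cs(A)-\tfrac r2\E(A)
+\int_Y\langle D_A\Psi,\Psi\rangle\dvol.
\end{gather*}
Note that $\partial_r\fa_{\tau,r}=-\frac12\E$.  For the $L^2$ inner
product with spinors weighted by $2$, the gradient is
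\begin{equation}
\label{eqn:grad}
\nabla\fa_{\tau,r}(A,\Psi)=
\big({*}(F_A-F_{A_0})+ir\lambda_\tau-q(\Psi),\ D_A\Psi\big).
\end{equation}
We call its zeros {\em $(\tau,r)$-solutions\/}, and we write
$\Psi=\sqrt r\,\psi$ and $\psi=(\alpha,\beta)$.  The pairs $(A,\psi)$
are then the solutions of \cite[Eq.\ (2.5)]{taubes}, where the exact
and harmonic perturbation terms are the Hodge components of $F_{A_0}$.

\subsection{Floer homology and min-max}
\label{sec:floer}

Up to normalization, $\fa_{\tau,r}$ is the Chern-Simons-Dirac
functional perturbed by an exact $2$-form.  To define Floer homology,
Kronheimer and Mrowka add an {\em abstract perturbation\/} $\ff$,
which is a gauge invariant function taken from a certain Banach space.
We normalize it so that $\ff(A_0,0)=0$, and call it {\em
$\delta$-small\/} if
\[
\|\nabla\ff(A,\Psi)\|\le\delta(1+\|\Psi\|)\qquad\text{for all }(A,\Psi).
\]
Every perturbation of sufficiently small Banach norm is $\delta$-small
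\cite[Thm.\ 11.6.1]{km}.  We use the following facts from
\cite[\S\S22--25]{km}; see also \cite[\S\S29--31]{km} for
perturbations by $2$-forms.

\begin{description}
\item{(Complex)} For generic $\ff$ there is a $\Z$-graded free chain
  complex, with finitely many generators in each degree, whose
  homology is the Floer homology $\widehat{HM}_*$ of the spin-c
  structure.  Each generator lies over a critical point of
  $\fa_{\tau,r}+\ff$.
\item{(Continuation)} Given two such complexes, interpolate between
  their metrics and exact $2$-forms over a compact part of $\R\times
  Y$.  This gives a degree-preserving chain map which is an
  isomorphism on homology.  A matrix coefficient of this map vanishes
  unless the two critical points are joined by a possibly broken
  solution of the perturbed Seiberg-Witten equations on $\R\times Y$.
  Over the compact part, the abstract perturbation consists of cutoffs
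  of the two given ones and of auxiliary ones, which can be taken
  arbitrarily small.
\end{description}

Fix a degree $k$ with $\widehat{HM}_k\ne0$; such degrees exist by
\cite[\S35.1]{km}.  The {\em min-max value\/} of a nonzero class in
$\widehat{HM}_k$ is the minimum, over the cycles representing it, of
the largest value of $\fa_{\tau,r}+\ff$ on a generator appearing in
the cycle.  Only finitely many numbers arise in this way.  Let
$c(\fa_{\tau,r}+\ff)$ be the largest of them.

The next lemma says that the variation of $c$ is controlled by the
variation of the functional at critical points.  Its proof uses the
familiar Floer-theoretic device of interpolating slowly.

\begin{lemma}
\label{lem:slow}
Let $(\tau(t),r(t))$, $t\in[0,1]$, be a smooth path, and write
$\fa_t=\fa_{\tau(t),r(t)}$.  Suppose $m\in\R$ is such that
$\partial_t\fa_t<m$ at every critical point of $\fa_t$, for every $t$.
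Then there is a constant $C$ such that for all sufficiently small
$\delta$ and all generic $\delta$-small $\ff_0$ and $\ff_1$,
\[
c(\fa_1+\ff_1)\le c(\fa_0+\ff_0)+m+C\delta.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on the path and on $m$.

{\em Step 1.\/} For any configuration $(A,\Psi)$, put
$G=\|\nabla\fa_t(A,\Psi)\|$.  By \eqref{eqn:weitz} and \eqref{eqn:q},
\begin{align*}
\|{*}F_A-q(\Psi)\|^2+2\|D_A\Psi\|^2
={}&\|F_A\|^2+\|\Psi\|_{L^4}^4+2\|\nabla_A\Psi\|^2\\
&+O\big(\|\nabla_A\Psi\|\,\|\Psi\|+\|\Psi\|^2\big).
\end{align*}
The left side is at most $C(1+G^2)$.  In a gauge where $A-A_0$ is
coclosed with bounded harmonic part, we get
\begin{equation}
\label{eqn:coercive}
\|A-A_0\|_{L^2_1}^2+\|\nabla_A\Psi\|^2+\|\Psi\|_{L^4}^4\le C(1+G^2).
\end{equation}
Integrating $\nabla\ff_i$ along the segment from $(A_0,0)$ now gives
$|\ff_i|\le C\delta(1+G^2)$.  Also, $\partial_t\fa_t$ is the integral
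of a term linear in $F_A$ and terms bilinear in $\Psi$ and
$(\nabla_A\Psi,\Psi)$.  Hence $|\partial_t\fa_t|\le C(1+G^2)$.

{\em Step 2.\/} We claim that on all configurations,
\begin{equation}
\label{eqn:offshell}
\partial_t\fa_t\le m+CG^2.
\end{equation}
Otherwise there is a sequence of times and configurations with
$\partial_t\fa_t>m+nG^2$ at the $n$th term.  By Step 1, $G\to0$ along
this sequence.  By \eqref{eqn:coercive}, after gauge transformations
and passage to a subsequence, the times converge and the
configurations converge weakly in $L^2_1$ and strongly in $L^4$.  The
limit is a critical point, smooth by elliptic regularity.  The
description of $\partial_t\fa_t$ in Step 1 shows that it is continuous
under this convergence.  So $\partial_t\fa_t\ge m$ at the limit,
contrary to the hypothesis.

{\em Step 3.\/} Fix a smooth nondecreasing $\chi:\R\to[0,1]$ which is
$0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$.  Define the
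continuation map using the data for $t=\chi(\delta s)$ on the slice
$\{s\}\times Y$, and $\delta$-small auxiliary perturbations.  Here the
metric is $ds^2+g_{\tau(t)}$, and the $2$-form is the exterior
derivative on $\R\times Y$ of a family of primitives depending
smoothly on $t$.  Put
\[
\tilde\fa_t=\fa_t+(1-t)\ff_0+t\ff_1.
\]

A solution in temporal gauge is a path $\fc(s)=(A(s),\Psi(s))$.
Outside the interval $[0,1/\delta]$ it is a downward gradient
trajectory of $\tilde\fa_0$ or $\tilde\fa_1$.  On that interval, the
four-dimensional equations differ from the downward gradient flow
equations of $\fa_t$ in two ways.  There are the abstract
perturbations, and there are terms coming from $s$-derivatives of the
data.  The latter are an $O(\delta)$ form in the curvature equation
and an $O(\delta)$ endomorphism in the Dirac equation.  Thus
\[
\|\fc'+\nabla\fa_t\|+\|\nabla\tilde\fa_t-\nabla\fa_t\|
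\le C\delta(1+\|\Psi\|).
\]
Since $0\le t'\le C\delta$, Steps 1 and 2 give
\begin{align*}
\frac{d}{ds}\tilde\fa_t(\fc)
&=\langle\nabla\tilde\fa_t,\fc'\rangle
+t'\,(\partial_t\fa_t+\ff_1-\ff_0)\\
&\le-\tfrac12G^2+C\delta^2(1+G^2)+t'\,(m+CG^2)
\ \le\ mt'+C\delta^2
\end{align*}
when $\delta$ is small.  So the perturbed functional increases by at
most $m+C\delta$ along $\fc$.  The remaining pieces of a broken
solution are downward gradient trajectories, so the same bound holds
for broken solutions.  Since the continuation map is surjective on
homology, the lemma follows.
\end{proof}

Applied to a constant path and arbitrary $m>0$, the lemma shows that
$c(\fa_{\tau,r}+\ff)$ has a finite limit as $\ff\to0$.  Denote this
limit by $c(\tau,r)$.  Under the hypothesis of the lemma we then have
\begin{equation}
\label{eqn:variation}
c(\tau(1),r(1))\le c(\tau(0),r(0))+m.
\end{equation}

\subsection{Two results of Taubes}
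\label{sec:taubes}

The following are the two halves of Taubes's proof of the Weinstein
conjecture.  Each concerns a single contact form, which may be
degenerate.

\begin{theorem}[Taubes \cite{taubes}]
\label{thm:taubes}
\mbox{}
\begin{description}
\item{(a)} Let $\tau=0$.  For suitable $A_0$ and $k$, there are a
  constant $C$ and a continuous, piecewise differentiable function
  $b(r)$, defined for large $r$, with the following properties for $r$
  outside a discrete set.  The number $b(r)$ is the min-max value of a
  nonzero class in $\widehat{HM}_k$, for suitable arbitrarily small
  $\ff$.  Moreover there is a $(0,r)$-solution $(A,\Psi)$ with
\[
b(r)=\fa_{0,r}(A,\Psi),\qquad b'(r)=-\tfrac12\E(A),\qquad
|\cs(A)|\le Cr^{31/16}.
\]
\item{(b)} Fix any $\tau$ and $A_0$.  Let $(A_n,\Psi_n)$ be
  $(\tau,r_n)$-solutions with $r_n\to\infty$ and with $\E(A_n)$
  bounded above.  Then $\lambda_\tau$ has an orbit set
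  $\Theta=\sum_im_i\gamma_i$ in the class $\Gamma$ on which a
  subsequence concentrates.  That is, given disjoint tubular
  neighborhoods of the $\gamma_i$, all solutions far enough along the
  subsequence have $|\alpha|>1/2$ outside these neighborhoods, and
  $\alpha$ has winding number $m_i$ around a meridian disk of the
  $i$th one.
\end{description}
\end{theorem}

In (a), the function $b$ is constructed in \cite[\S\S3--4]{taubes},
and the bound on $\cs$ is the spectral flow estimate \cite[Prop.\
5.1]{taubes}.  See also the expositions in \cite[\S10]{survey} and
\cite[\S\S2.2, 2.5]{chr}.  Taubes defines $\cs$ using a different
reference connection; on solutions this changes it by only $O(r)$,
since $|F_A|\le Cr$.  Part (b) is \cite[Thm.\ 2.1]{taubes}, with the
description of the orbit set given by its proof in \cite[\S6]{taubes}.
That theorem also assumes a positive lower bound on
$\sup_Y(1-|\psi|)$.  This is automatic here, because $\alpha$ has a
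zero when $\Gamma\ne0$, and $|\beta|\to0$ uniformly by \cite[Lem.\
2.2]{taubes}.

From now on $A_0$ and $k$ are as in (a).

\subsection{Shrinking the contact form}

We now use the hypothesis $f\le1$.

\begin{lemma}
\label{lem:shrink}
There are constants $C_0,C_1>0$, depending on $f$ but not on $\tau$ or
$r$, such that at every $(\tau,r)$-solution,
\[
\partial_\tau\fa_{\tau,r}\ge-C_1(\E(A)+C_0).
\]
\end{lemma}

\begin{proof}
{\em Step 1.\/} We start with integral versions of the a priori
estimates in \cite{taubes}.  By \eqref{eqn:weitz}, \eqref{eqn:q} and
\eqref{eqn:grad}, a solution satisfies
\begin{equation}
\label{eqn:second}
\nabla_A^*\nabla_A\psi+r\big((|\psi|^2-1)\alpha,\ (|\psi|^2+1)\beta\big)
=O(|\nabla_A\psi|+|\psi|).
\end{equation}
Taking the inner product with $\psi$ gives
\begin{equation}
\label{eqn:max}
\tfrac12d^*d|\psi|^2+\tfrac12|\nabla_A\psi|^2+r(|\psi|^2-1)|\psi|^2
\le C|\psi|^2.
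\end{equation}
By the maximum principle $|\psi|^2\le1+C/r$.  So the function
$w=1-|\alpha|^2$ satisfies $rw\ge-C$.  The curvature equation gives
\begin{equation}
\label{eqn:F12}
iF_A(e_1,e_2)=r(w+|\beta|^2)+O(1),
\end{equation}
and the integral of the left side is $\E(A)$.  We can therefore choose
$C_0$ so that $\N=\E(A)+C_0$ satisfies $\N\ge1+r\|w\|_{L^1}$.
Integrating \eqref{eqn:max} now gives $\|\nabla_A\psi\|^2\le C\N$.
Pairing \eqref{eqn:second} with $(0,\beta)$ and integrating then gives
$\|\nabla_A\beta\|^2+r\|\beta\|^2\le C\N^{1/2}\|\beta\|$, so that
$\|\beta\|\le C\N^{1/2}/r$.  Altogether,
\begin{equation}
\label{eqn:apriori}
r\|w\|_{L^1}+\|\nabla_A\psi\|^2+r\|\nabla_A\beta\|^2+r^2\|\beta\|^2
\le C\N.
\end{equation}

{\em Step 2.\/} Next we rewrite the functional.  Define
\[
j=\op{Re}(i\bar\alpha\,\nabla_A\alpha),\qquad \Omega=iF_A-dj.
\]
Up to sign, these are the supercurrent and vorticity of
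Ginzburg-Landau theory.  Neither involves $\tau$.  Regard $\alpha$ and
$\beta$ as sections of ${\mathbb S}$.  By \eqref{eqn:dirac},
\[
\op{Re}\langle D_A\alpha,\alpha\rangle\dvol
=j(e_3)\dvol=\tfrac12\,j\wedge d\lambda_\tau.
\]
By Stokes' theorem and the self-adjointness of $D_A$, it follows that
for every configuration,
\begin{equation}
\label{eqn:rewrite}
\fa_{\tau,r}=\tfrac12\cs(A)-\frac r2\int_Y\lambda_\tau\wedge\Omega+rQ_\tau,
\end{equation}
where $Q_\tau=\op{Re}\int_Y\langle D_A(2\alpha+\beta),\beta\rangle\dvol$.

{\em Step 3.\/} We differentiate \eqref{eqn:rewrite} in $\tau$ and
evaluate at a solution.  The first term does not depend on $\tau$.
For the last term, \eqref{eqn:apriori} gives
\[
r|\partial_\tau Q_\tau|\le Cr(\|\nabla_A\psi\|+\|\psi\|)\|\beta\|\le C\N.
\]
The derivative of the middle term is
\begin{equation}
\label{eqn:middle}
\frac r2\int_Y(-\log f)\,\Omega(e_1,e_2)\dvol.
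\end{equation}
Computing $dj$, we find
\[
\Omega(e_1,e_2)=w\,iF_A(e_1,e_2)+|\alpha_1|^2+|\alpha_2|^2
-|\alpha_1+i\alpha_2|^2.
\]
Since $D_A\alpha=-D_A\beta$, equation \eqref{eqn:dirac} gives
\begin{equation}
\label{eqn:holomorphic}
|\alpha_3|^2+|\alpha_1+i\alpha_2|^2\le C(|\nabla_A\beta|^2+|\beta|^2).
\end{equation}
Together with \eqref{eqn:F12} and $rw\ge-C$, this yields
\[
\Omega(e_1,e_2)\ge-C(|w|+|\beta|^2+|\nabla_A\beta|^2).
\]
As $-\log f\ge0$, it follows from \eqref{eqn:apriori} that
\eqref{eqn:middle} is at least $-C\N$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:bound}.]
{\em Step 1. The constant $L$.\/} In Theorem~\ref{thm:taubes}(a) we
have $b=\frac12(\cs-r\E)$ and $b'=-\frac12\E$.  So
$(b/r)'=-\cs/(2r^2)=O(r^{-17/16+1})$ is the only contribution to the
growth of $b/r$, and we get
\begin{equation}
\label{eqn:rough}
|b/r|\le Cr^{15/16},\qquad |\E|=|\cs-2b|/r\le Cr^{15/16}.
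\end{equation}
Following Taubes, we improve this using his bound on the connection
\cite[Lem.\ 2.4]{taubes}: any solution satisfies $|A-A_0|\le
Cr^{2/3}\N^{1/3}$ in some gauge, where $\N=\E+C_0$ as above.  (In this
step $\tau=0$, and all constants are those for $f=1$.)  The curvature
equation gives $|F_A|\le Cr(|w|+|\beta|)+C$, so $\|F_A\|_{L^1}\le C\N$
by \eqref{eqn:apriori}.  With \eqref{eqn:rough}, this gives
\[
|\cs|\le Cr^{2/3}\N^{4/3}\le Cr^{47/48}\N.
\]
Since $\E=(\cs-2b)/r$, we deduce that $\N\le C(1+|b/r|)$ for large
$r$.  Hence
\[
|(b/r)'|\le Cr^{-49/48}(1+|b/r|).
\]
As $r^{-49/48}$ is integrable at infinity, $b/r$ is bounded.  Choose
$L$ so that $b(r)\ge-\pi(L-1)r$ for large $r$.  This choice does not
involve $f$.  For all large $r$ outside a discrete set,
\begin{equation}
\label{eqn:linear}
c(0,r)\ge b(r)\ge-\pi(L-1)r.
\end{equation}

{\em Step 2. Solutions for $f\lambda$ with $\E\le2\pi L$.\/} Consider
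the path $t\mapsto(1-t,\,r+2C_1t)$.  At critical points,
Lemma~\ref{lem:shrink} gives
\[
\partial_t\fa_t=-\partial_\tau\fa-C_1\E\le C_0C_1.
\]
By \eqref{eqn:variation}, $c(0,r+2C_1)\le c(1,r)+C_0C_1+1$.  Thus
\eqref{eqn:linear} implies that
\begin{equation}
\label{eqn:linear1}
c(1,r)\ge-\pi(L-1)r-C
\end{equation}
for an unbounded set of $r$.  Suppose there were an $r_0$ such that
all $(1,r)$-solutions with $r\ge r_0$ had $\E>2\pi L$.  Then
\eqref{eqn:variation}, applied to the straight path from $(1,r_0)$ to
$(1,r)$, would give $c(1,r)\le c(1,r_0)-\pi L(r-r_0)$.  This
contradicts \eqref{eqn:linear1}.  So there are $(1,r_n)$-solutions
with $r_n\to\infty$ and $\E\le2\pi L$.  By
Theorem~\ref{thm:taubes}(b), a subsequence concentrates on an orbit
set $\Theta=\sum_im_i\gamma_i$ of $\lambda_1=f\lambda$ in the class
$\Gamma$.

{\em Step 3. The action of $\Theta$.\/} It is well known that $\E$
converges to $2\pi\A(\Theta)$ in this situation.  We include the
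verification, since an error term depending on $f$ would not be
acceptable.  Choose a smooth function $\rho$ on $\R$ with
$\rho(y)=1/y$ for $y\ge1/4$.  For each solution in the subsequence,
consider the closed form
\[
\Omega'=iF_A-d\big(\rho(|\alpha|^2)\,j\big).
\]
In a local trivialization where $\alpha=|\alpha|e^{i\vartheta}$, we
have $j/|\alpha|^2=iA-d\vartheta$.  So $\Omega'$ vanishes where
$|\alpha|>1/2$.  It is therefore eventually supported in arbitrarily
thin tubes around the $\gamma_i$, with integral $2\pi m_i$ over their
meridian disks.  Also $|\Omega'|\le C(r|w|+|\nabla_A\alpha|^2)$, so
$\Omega'$ is bounded in $L^1$ by \eqref{eqn:apriori}.  On a thin tube,
$\lambda_1$ is uniformly close to the pullback of its restriction to
$\gamma_i$.  Hence $\int_Y\lambda_1\wedge\Omega'\to2\pi\A(\Theta)$.
On the other hand, by Stokes' theorem,
\[
\int_Y\lambda_1\wedge\Omega'
=\E(A)-2\int_Y\rho(|\alpha|^2)\,j(e_3)\dvol.
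\]
The last integral is at most $C\|\alpha_3\|$ in absolute value, and
this tends to zero by \eqref{eqn:holomorphic} and \eqref{eqn:apriori}.
We conclude that $\A(\Theta)\le L$.
\end{proof}

\end{document}
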